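\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Mass}{\mathbb{M}}
\newcommand{\MM}{\mathbb{M}^\alpha}
\newcommand{\Haus}{\mathscr{H}}
\newcommand{\OTP}{\mathbf{OTP}}
\newcommand{\e}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\df}{\operatorname{def}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\par\smallskip{\it #1}}

\begin{document}
\title{Stability of optimal traffic paths without energy bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
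In branched transport, moving a mass $m$ along a unit length costs $m^\alpha$, with $\alpha\in(0,1)$. A limit of optimal traffic paths is known to be optimal when the costs of the approximating paths are uniformly bounded.

We study what happens without this bound. Optimal paths in $\R^d$ with converging marginals always have convergent subsequences. The limit is optimal if $\alpha>1-\frac2d$, hence for every exponent in the plane. It is optimal for all $\alpha$ and $d$ if the limit marginals are mutually singular, or if the limit path has finite cost. Stability with no hypothesis at all is false: for every $\alpha>\frac12$ and all large $d$, we construct optimal paths whose limit has infinite cost, although its boundary consists of two points.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Branched transport describes networks, natural or engineered, in which it is cheaper to carry material in bulk than in separate streams. The discrete problem goes back to Gilbert \cite{Gil}. Its extension to arbitrary measures has an Eulerian form, due to Xia \cite{Xia}, and a Lagrangian form, introduced in \cite{MSM}. The standard reference is the monograph \cite{BCM}. This paper concerns the behaviour of the minimizers when the data vary.

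Let $d\geq2$, $\alpha\in(0,1)$ and $X:=\overline{B_R(0)}\subset\R^d$. Let $\mu^-,\mu^+$ be finite positive measures on $X$ with the same mass. A \emph{traffic path} from $\mu^-$ to $\mu^+$ is a normal $1$-current $T$ in $X$ with $\partial T=\mu^+-\mu^-$. Its cost, or \emph{$\alpha$-mass}, is
$$\MM(T):=\int_E\theta^\alpha\,d\Haus^1$$
if $T$ is carried by a rectifiable set $E$ with multiplicity $\theta$, and is $+\infty$ if $T$ is not rectifiable. We write $T\in\OTP(\mu^-,\mu^+)$ if no traffic path with the same boundary has smaller cost. In its unconditional form, the stability problem \cite[Problem 15.1]{BCM} reads as follows.

\begin{question}\label{q}
Let $\mu_n^\pm\wto\mu^\pm$, and let $T_n\in\OTP(\mu_n^-,\mu_n^+)$ have finite cost for each $n$. Do the $T_n$ subconverge, and does every limit belong to $\OTP(\mu^-,\mu^+)$?
\end{question}

For $\alpha>1-\frac1d$ the minimal cost is continuous in the data and the answer is positive \cite[Proposition 6.12]{BCM}. Below this threshold, the previous results assume
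\begin{equation}\label{bound}
\sup_n\MM(T_n)<\infty .
\end{equation}
Under \eqref{bound}, Colombo, De Rosa and Marchese \cite[Theorem 1.2]{CDM1} proved stability for $\alpha>1-\frac1{d-1}$, when $\mu^\pm$ have disjoint supports and are concentrated on $\Haus^1$-null sets. In \cite{CDM2} they reached every $\alpha\in(0,1)$ for mutually singular $\mu^\pm$; see \cite{CDMPP} for the Lagrangian version. Caldini, Marchese and Steinbr\"uchel \cite[Appendix A]{CMS} then removed the mutual singularity. To our knowledge this is the best available result, and \eqref{bound} is its only remaining hypothesis.

For $\alpha\leq1-\frac1d$, this hypothesis can fail near any limit problem, because the Lebesgue measure cannot be reached from a point at finite cost \cite{DS}. For example, let $\mu_n^-=\delta_x$ and spread $\mu_n^+$ on a sufficiently fine grid in $B_{1/n}(y)$. The costs diverge, while the limit problem is solved by a segment. Our first theorem does not assume \eqref{bound}.

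\begin{theorem}\label{main}
In the setting of Question \ref{q}, the masses $\Mass(T_n)$ are bounded, and every subsequential limit $T$ is a rectifiable traffic path from $\mu^-$ to $\mu^+$. Moreover $T\in\OTP(\mu^-,\mu^+)$ provided at least one of the following holds:
\begin{itemize}
\item[(i)] $\alpha>1-\frac2d$;
\item[(ii)] $\mu^-$ and $\mu^+$ are mutually singular;
\item[(iii)] $\Mass^{(1+\alpha)/2}(T)<\infty$.
\end{itemize}
\end{theorem}

One would like to drop (i)--(iii) altogether. Our second theorem shows that this is impossible.

\begin{theorem}\label{counter}
For every $\alpha\in(\frac12,1)$ and every sufficiently large $d$, there are finite atomic measures $\mu_n^\pm\wto\mu^\pm$ in a ball of $\R^d$, and paths $T_n\in\OTP(\mu_n^-,\mu_n^+)$ of finite cost, which converge in mass to a traffic path $T$ with
$$\partial T=\delta_y-\delta_x\quad\text{for two points }x,y,\qquad\MM(T)=\infty .$$
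In particular $T\notin\OTP(\mu^-,\mu^+)$.
\end{theorem}

The compactness in Theorem \ref{main} comes from an estimate in which the cost does not appear.

\begin{theorem}\label{apriori}
Let $T$ be an optimal traffic path in $X$, with finite cost and multiplicity $\theta$. Then, with $C=C(d,\alpha)$,
$$\int_E\min\{\theta,\delta\}\,d\Haus^1\leq C R\,\Mass(\partial T)^{1-\frac1d}\,\delta^{\frac1d}\qquad\text{for every }\delta>0 .$$
In particular $\Mass(T)\leq CR\,\Mass(\partial T)$.
\end{theorem}

\begin{remark}\
\begin{enumerate}
\item For $d=2$, case (i) answers Question \ref{q} for all $\alpha\in(0,1)$. For $d=3$ it lowers the threshold for unconditional stability from $\frac23$ to $\frac13$.
\item Condition (iii) involves only the limit. It holds if $\MM(T)<\infty$, and so under \eqref{bound}. Thus Theorem \ref{main} contains the results on the $\alpha$-mass in \cite{CDM1,CDM2} and \cite[Appendix A]{CMS}, and its proof does not use them. Each of the two hypotheses of \cite{CDM2}, mutual singularity and \eqref{bound}, can be removed, but in general not both.
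\item Finiteness of $\MM(T)$ is part of the conclusion whenever the limit problem has a competitor of finite cost.
\item The exponent $\frac1d$ in Theorem \ref{apriori} is sharp. To see this, take one unit source, $k^d$ equal sinks on a cubic grid and $\delta=k^{-d}$, and consider the flux through small spheres around the sinks.
\item We do not determine all pairs $(\alpha,d)$ for which Question \ref{q} has a positive answer. When (ii) and (iii) both fail, the case $\alpha\leq\min\{\frac12,1-\frac2d\}$ remains open, and so does the least dimension in Theorem \ref{counter}. Our example has branching points of large degree, which do not exist for $\alpha<\frac12$ \cite{Ch}.
\end{enumerate}
\end{remark}

\subsection*{On the structure of the paper}
Sections \ref{s:not} and \ref{s:known} fix the notation and state the results taken from the literature. Section \ref{s:comp} proves Theorem \ref{apriori} and the convergence of the multiplicities. Section \ref{s:ideas} is an informal guide to the rest of the paper. The tools for Theorem \ref{main} are developed in Section \ref{s:prelim} and combined in Section \ref{s:proof}. Section \ref{s:counter} proves Theorem \ref{counter} and does not depend on Sections \ref{s:comp}--\ref{s:proof}.

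\section{Notation and preliminaries}\label{s:not}

\subsection{Currents and costs}
We refer to \cite{Fed} for currents. We denote by $\Mass$ the mass, by $\wto$ the weak$^*$ convergence, and by $\partial_\pm T$ the positive and negative parts of $\partial T$. The multiplicity $\theta_T$ of a rectifiable current is taken non-negative. If $h(0)=0$, we abbreviate $\int_E h(\theta_T)\,d\Haus^1$ to $\int h(\theta_T)$. For Lipschitz $h$,
\begin{equation}\label{liph}
\Big|\int h(\theta_T)-\int h(\theta_S)\Big|\leq\operatorname{Lip}(h)\,\Mass(T-S).
\end{equation}

For a signed measure $\mu$ on $X$ with $\mu(X)=0$, let $W^\alpha(\mu)$ be the least $\alpha$-mass of a traffic path with boundary $\mu$. Allowing paths to leave $X$ does not change this number \cite[Proposition 2.5]{CDM1}. Both $\MM$ and $W^\alpha$ are subadditive. We write $\|\mu\|_{KR}$ for the Kantorovich norm, that is, the $1$-Wasserstein distance between the positive and negative parts of $\mu$. It tends to $0$ if $\mu\wto0$ with bounded masses.

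Dyadic cubes $Q$ are half-open, and $\ell(Q)$ is the side of $Q$. The letter $m$, used as a summation index, ranges over $2^\Z$.

\subsection{Polyhedral paths}
A \emph{polyhedral path} $P$ is a finite directed graph whose edges are segments meeting only at their endpoints and carrying positive multiplicities $\theta$. Edges are subdivided whenever convenient. We call $P$ a \emph{forest} if the underlying undirected graph has no loop. If $P$ has no directed loop, then it is a finite weighted sum of directed paths from $\partial_-P$ to $\partial_+P$, and $\theta\leq\Mass(\partial P)$.

An \emph{arc} $\sigma$ is a directed path in $P$. Its length is $\ell_\sigma$, and $[\sigma]$ is the associated current with multiplicity one. We write $B\leq P$ if $B$ has the orientation of $P$ and a multiplicity $b$ with $0\leq b\leq\theta$. The \emph{defect} of $P$ is
$$\df(P):=\MM(P)-W^\alpha(\partial P).$$
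Replacing $B$ with any path having the same boundary gives
\begin{equation}\label{remove}
\int\big(\theta^\alpha-(\theta-b)^\alpha\big)\leq W^\alpha(\partial B)+\df(P)\qquad\text{for every }B\leq P.
\end{equation}
An \emph{almost optimal sequence} is a sequence of forests $P_n$ in $X$ with $\sup_n\Mass(\partial P_n)<\infty$ and $\df(P_n)\to0$. No bound on $\MM(P_n)$ is required.

\section{Known results on optimal traffic paths}\label{s:known}

\begin{theorem}[{\cite[4.2.17]{Fed}, \cite[Section 4]{CDM1}}]\label{lsc}
A sequence of traffic paths with $\Mass(T_n)+\Mass(\partial T_n)$ bounded has a weakly$^*$ convergent subsequence, along which $\MM$ is lower semi-continuous. If $W^\alpha(\mu)<\infty$, there is an optimal path with boundary $\mu$.
\end{theorem}

The next statement combines \cite[Theorem 10.1]{PS} with Smirnov's theorem \cite{Sm}; see \cite[Proposition 3.6]{CDM1}.

\begin{theorem}\label{good}
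Let $T$ be optimal with finite cost. Then $T$ is acyclic: if $\partial C=0$ and $\Mass(T)=\Mass(T-C)+\Mass(C)$, then $C=0$. Moreover $T$ has a \emph{good decomposition} $T=\int[\gamma]\,d\pi(\gamma)$. This means that $\pi$ is a finite measure on non-constant simple curves of finite length with the following properties.
\begin{itemize}
\item The initial points $\gamma_0$ and final points $\gamma_\infty$ have laws $\partial_-T$ and $\partial_+T$.
\item Almost every curve runs, up to an $\Haus^1$-null set, in the set $E$ carrying $T$, with the orientation of $T$.
\item $\theta_T(x)=\pi(\{\gamma:x\in\gamma\})$ for $\Haus^1$-a.e.\ $x\in E$.
\end{itemize}
In particular $\theta_T\leq\Mass(\partial T)$.
\end{theorem}

The following is \cite[Theorem 5 and Lemma 9]{MW}, together with \cite[Theorem 1.2]{CFM}, for the cost $t+t^\alpha$. The two summands converge separately because each is lower semi-continuous.

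\begin{theorem}\label{poly}
If $T$ is a traffic path with finite cost, there are polyhedral paths $P_k\wto T$ in $X$ with $\Mass(\partial P_k)\leq\Mass(\partial T)$, $\Mass(P_k)\to\Mass(T)$ and $\MM(P_k)\to\MM(T)$.
\end{theorem}

\section{Compactness and convergence of the multiplicities}\label{s:comp}

We first reduce to forests. The argument is a quantitative form of the classical proof that optimal networks contain no loops \cite[Proposition 7.8]{BCM}.

\begin{lemma}\label{forest}
If $T$ is optimal with finite cost, there is an almost optimal sequence $P_k\wto T$ with $\Mass(\partial P_k)\leq\Mass(\partial T)=:M$.
\end{lemma}

\begin{proof}
Take $P_k$ from Theorem \ref{poly}. Write $P_k=P_k^1+P_k^0$, where $P_k^0\leq P_k$ is a sum of directed loops and $P_k^1$ has no directed loop. Subsequential limits $T^1,T^0$ satisfy $T^1+T^0=T$, $\partial T^0=0$ and $\Mass(T^1)+\Mass(T^0)\leq\Mass(T)$. Hence $T^0=0$, and we may replace $P_k$ with $P_k^1$.

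Optimal paths with boundary $\partial P_k$ have bounded cost and multiplicity at most $M$, hence bounded mass. Theorem \ref{lsc} gives $\liminf_k W^\alpha(\partial P_k)\geq W^\alpha(\partial T)=\MM(T)$, and so $\df(P_k)\to0$.

Fix $P=P_k$, with multiplicity $\theta$. The non-negative flows on its directed graph with boundary $\partial P$ form a compact polytope, and all of them are bounded by $M$. The vertices of the polytope are forests, since a flow can be perturbed in both directions along any loop in its support. Thus $P=\E[P']$ for a random forest $P'$ with $\partial P'=\partial P$ and multiplicity $\theta'$. Averaging the Taylor inequality
$$(\theta')^\alpha\leq\theta^\alpha+\alpha\theta^{\alpha-1}(\theta'-\theta)-c_\alpha(\theta'-\theta)^2(\theta+\theta')^{\alpha-2},$$
we get
$$\E[\df(P')]+c_\alpha\,\E\int(\theta'-\theta)^2(\theta+\theta')^{\alpha-2}\leq\df(P).$$
By the Cauchy--Schwarz inequality, $\E[\Mass(P'-P)]\leq C\big(\df(P)M^{1-\alpha}\Mass(P)\big)^{1/2}$. So we can choose realizations $P_k'$ with $\df(P_k')+\Mass(P_k'-P_k)\to0$.
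\end{proof}

\begin{lemma}\label{arcs}
Let $P$ be a forest with $\Mass(\partial P)\leq M$, and let $\eta>0$. The set $\{\theta\geq2\eta\}$ is covered by at most $3M/\eta$ arcs without common edges, on each of which $\theta>\eta$ and $\theta$ oscillates by less than $\eta$.
\end{lemma}

\begin{proof}
Choose a root in each component. For an edge $e$, let $V(e)$ be the set of vertices which $e$ separates from the root, and put $c(e):=|\partial P|(V(e))$. Then $\theta(e)=|\partial P(V(e))|\leq c(e)$, and the sign of $\partial P(V(e))$ determines whether $e$ points away from the root.

The edges with $c\geq\eta$ form a rooted subforest. Its terminal edges have disjoint sets $V(e)$, so there are at most $M/\eta$ of them. Cutting at the roots and at the branching vertices, we split this subforest into at most $2M/\eta$ chains. Along each chain $c$ is non-increasing, and the total decreases of all chains add up to at most $M$.

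Now start a new piece of a chain whenever $c$ has dropped by at least $\eta$ since the beginning of the current piece. This takes at most $M/\eta$ further cuts. On each piece $\partial P(V(e))$ oscillates by less than $\eta$. The pieces which meet $\{\theta\geq2\eta\}$ are the required arcs.
\end{proof}

The next lemma says that a cube contains few arcs of its own size with a given multiplicity. For an arc $\sigma$, let $Q_\sigma$ be the dyadic cube which contains its first vertex and satisfies $\ell_\sigma\leq\ell(Q_\sigma)<2\ell_\sigma$.

\begin{lemma}\label{packing}
Let $P$ be a polyhedral path in $X$, and let $\mathcal A$ be a finite family of arcs without common edges. Suppose that $m_\sigma\leq\theta\leq Km_\sigma$ on each $\sigma\in\mathcal A$, where $m_\sigma\in2^\Z$. Then $\mathcal A=\mathcal A_0\cup\mathcal A_1$, where, with $C=C(d,\alpha,K)$:
\begin{itemize}
\item[(a)] $\sum_{\sigma\in\mathcal A_0}m_\sigma^\alpha\ell_\sigma\leq C\df(P)$;
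\item[(b)] the arcs in $\mathcal A_1$ have length at most $CR$, and at most $C$ of them share the same pair $(m_\sigma,Q_\sigma)$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\lambda:=\alpha K^{\alpha-1}$, so that $\theta^\alpha-(\theta-m_\sigma)^\alpha\geq\lambda m_\sigma^\alpha$ on $\sigma$. Call a subfamily \emph{wasteful} if
$$W^\alpha\Big(\sum m_\sigma\partial[\sigma]\Big)\leq\frac\lambda2\sum m_\sigma^\alpha\ell_\sigma .$$
A disjoint union of wasteful families is wasteful, and by \eqref{remove} a wasteful family satisfies (a). A single arc longer than $4R/\lambda$ is wasteful.

Among the remaining arcs, suppose that $N$ share the pair $(m,Q)$. Divide $3Q$ into $k^d$ equal cubes. Join each endpoint of these arcs to the centre of its small cube, and join the centres to one point. This gives a path with boundary $m\sum\partial[\sigma]$ and cost at most $C\ell(Q)m^\alpha(N/k+k^dN^\alpha)$. Choosing $k$ large and then $N_0$ large, we see that these arcs form a wasteful family if $N\geq N_0$. Let $\mathcal A_0$ consist of the long arcs and of all classes with at least $N_0$ members.
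\end{proof}

\begin{proposition}\label{estimate}
If $P$ is a forest in $X$ with $\Mass(\partial P)\leq M$, then for every $\delta>0$
$$\int\min\{\theta,\delta\}\leq CRM^{1-\frac1d}\delta^{\frac1d}+C\delta^{1-\alpha}\df(P),\qquad C=C(d,\alpha).$$
\end{proposition}

\begin{proof}
Fix $m\in2^\Z$ and apply Lemma \ref{arcs} with $\eta=m$. The set $\{2m\leq\theta<4m\}$ is covered by at most $3M/m$ arcs on which $m\leq\theta\leq5m$. Apply Lemma \ref{packing} to them. For each dyadic $s\leq CR$, at most $C(R/s)^d$ arcs of $\mathcal A_1$ have $\ell(Q_\sigma)=s$. Since $d\geq2$,
\begin{align*}
\Haus^1(\{2m\leq\theta<4m\})&\leq C\sum_s s\min\{M/m,(R/s)^d\}+Cm^{-\alpha}\df(P)\\
&\leq CR(M/m)^{1-\frac1d}+Cm^{-\alpha}\df(P).
\end{align*}
Multiply by $\min\{4m,\delta\}$ and sum over $m$.
\end{proof}

Taking $\delta=M$, we see that almost optimal sequences have bounded mass.

\begin{proposition}\label{conv}
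Let $P_n\wto T$ be an almost optimal sequence, with multiplicities $\theta_n$. Then $T$ is rectifiable, and $\int h(\theta_n)\to\int h(\theta_T)$ for every Lipschitz function $h$ with $h(0)=0$.
\end{proposition}

\begin{proof}
Fix $\eta>0$. Let $\sigma_{i,n}$, $1\leq i\leq q$, be the arcs given by Lemma \ref{arcs} for $P_n$, where $q$ is constant along a subsequence. Let $L_{i,n}$ be their lengths, and put $m_{i,n}:=\min_{\sigma_{i,n}}\theta_n$ and $A_n:=\sum_im_{i,n}[\sigma_{i,n}]$. Proposition \ref{estimate} gives
\begin{equation}\label{tail}
\Mass(P_n-A_n)+\eta\sum_iL_{i,n}\leq2\int\min\{\theta_n,2\eta\}\leq C\eta^{1/d}+o(1).
\end{equation}
Parametrize the arcs on $[0,1]$ with constant speed. Along a further subsequence, $\sigma_{i,n}\to\sigma_i$ uniformly, $L_{i,n}\to L_i$ and $m_{i,n}\to m_i\geq\eta$. Then $A_n\wto A:=\sum_im_i[\sigma_i]$, and $\Mass(T-A)\leq C\eta^{1/d}$. As $\eta$ is arbitrary, $T$ is rectifiable.

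Apply \eqref{remove} to the part of $m_{i,n}[\sigma_{i,n}]$ between two parameters $s,t$, and let $n\to\infty$. This gives
$$\big((m_i+\eta)^\alpha-\eta^\alpha\big)L_i|t-s|\leq m_i^\alpha|\sigma_i(t)-\sigma_i(s)|.$$
So $\sigma_i$ is injective unless $L_i=0$, and its length $\ell_i$ satisfies $0\leq L_i-\ell_i\leq(\eta/m_i)^\alpha L_i$.

Next we show that, for $i\neq j$, the curves $\sigma_i$ and $\sigma_j$ have at most one common point. Suppose that they share $x\neq y$. The corresponding parts of $\sigma_{i,n}$ and $\sigma_{j,n}$, suitably oriented, can be closed into a cycle $C_n$ by two segments of vanishing length. On these parts $\eta\leq\theta_n\leq\sup_n\Mass(\partial P_n)$. Strict concavity then gives $c>0$, independent of $n$, with
$$\tfrac12\MM(P_n+\eta C_n)+\tfrac12\MM(P_n-\eta C_n)\leq\MM(P_n)-c|x-y|+o(1).$$
This contradicts $\df(P_n)\to0$.

Therefore $\int h(\theta_A)=\sum_ih(m_i)\ell_i$, whereas $\int h(\theta_{A_n})\to\sum_ih(m_i)L_i$. By H\"older's inequality and \eqref{tail}, the two sums differ by at most
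$$\operatorname{Lip}(h)\Big(\sum_im_iL_i\Big)^{1-\alpha}\Big(\eta\sum_iL_i\Big)^\alpha\leq C\eta^{\alpha/d}.$$
We conclude by \eqref{liph}, since $\eta$ is arbitrary and the argument applies to every subsequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{apriori}]
Apply Proposition \ref{estimate} to the forests of Lemma \ref{forest}, and pass to the limit by Proposition \ref{conv}. For the last assertion take $\delta=\Mass(\partial T)$.
\end{proof}

\section{Ideas for the proofs of Theorems \ref{main} and \ref{counter}}\label{s:ideas}

This section is informal and is not used in the proofs.

\step{(1) Rounding a competitor.}
Let $S$ be a competitor for $T$. We can correct its boundary to that of $T_n$ by adding a current $Z_n$ of small mass, but the $\alpha$-mass of $Z_n$ may be huge. So we round the cycle $S+Z_n-T_n$ at random to a cycle with multiplicities in $\delta\Z$, and add the result to $T_n$. After rounding, $Z_n$ costs at most $\delta^{\alpha-1}\Mass(Z_n)$ on average, which tends to $0$. The price is that $T_n$ is not cancelled exactly. The outcome is
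$$\int_{\{\theta_T>\delta\}}\theta_T^\alpha\leq\MM(S)+\delta^{\alpha-1}\int\min\{\theta_T,\delta\}.$$
Averaging a slightly sharper inequality over $\delta$ makes the error disappear when $\Mass^{(1+\alpha)/2}(T)<\infty$. Theorem \ref{apriori} guarantees this condition for $\alpha>1-\frac2d$.

\step{(2) Mutually singular marginals.}
Here we apply the rounding to a large part of $T_n$ only. The endpoints of the curves of $S$ split into countably many measures, each reachable from a point at finite cost. Using Lemma \ref{packing}, we show that most curves of $T_n$ joining two such measures have a controlled cost, after truncation at small multiplicities. This makes the error term small.

\step{(3) The counterexample.}
A part common to $\mu^-$ and $\mu^+$ is invisible to competitors, and it may be impossible to reach at finite cost. We build two infinite trees whose leaves converge to the same measure. In each generation, the distance between the trees is a large multiple of the length of the edges. A calibration supported near each tree shows that it never pays to connect them, at any finite depth. In the limit their leaves cancel, and only the two roots remain in the boundary.

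\section{Preliminaries for the proof of Theorem \ref{main}}\label{s:prelim}

\subsection{Rounding}
The integrality of flow polytopes and randomized rounding \cite{RT} are standard tools in combinatorial optimization. We use them as follows.

\begin{lemma}\label{round}
Let $B\leq P$ be polyhedral paths in $X$, with multiplicities $b\leq\theta$. Let $S$ be a traffic path with finite cost, and let $\delta>0$. Then
\begin{multline*}
\int\min\{1,b/\delta\}\big(\theta^\alpha-(\theta-b)^\alpha-\delta^\alpha\big)\\
\leq\MM(S)+\delta^{\alpha-1}\|\partial B-\partial S\|_{KR}+\df(P).
\end{multline*}
\end{lemma}

\begin{proof}
By Theorem \ref{poly} we may assume that $S$ is polyhedral. Choose a polyhedral $Z$ with $\partial Z=\partial B-\partial S$ and $\Mass(Z)=\|\partial B-\partial S\|_{KR}$. Regard all these currents as signed flows on one finite graph, oriented compatibly with $P$.

The flow $C:=S+Z-B$ is a cycle. Consider the polytope of cycles which, on each edge $e$, lie between $\delta\lfloor C(e)/\delta\rfloor$ and $\delta\lceil C(e)/\delta\rceil$. Its vertices take values in $\delta\Z$. Indeed, the edges on which a cycle is not in $\delta\Z$ form a subgraph without vertices of degree one. If there are any such edges, they contain a loop, along which the cycle can be perturbed in both directions. Hence $C=\E[C']$, where $C'$ is a random cycle taking on each edge only the two values above.

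Fix an edge. Let $\Phi$ be the function which equals $|\theta+y|^\alpha$ for $y\in\delta\Z$ and is affine between consecutive multiples of $\delta$. The expected cost per unit length of $P+C'$ on this edge is $\Phi(C(e))$. We claim that
\begin{equation}\label{Phi}
\Phi(y+y')\leq\Phi(y)+\min\{|y'|^\alpha,\delta^{\alpha-1}|y'|\}.
\end{equation}
Let $U$ be uniform on $[0,1]$ and put $r(y):=\delta\lfloor y/\delta+U\rfloor$, so that $\Phi(y)=\E|\theta+r(y)|^\alpha$. The variable $J:=r(y+y')-r(y)$ has values in $\delta\Z$, has the sign of $y'$, and has mean $y'$. So $\E|J|^\alpha$ is bounded both by $|y'|^\alpha$ and by $\delta^{\alpha-1}|y'|$, and \eqref{Phi} follows by subadditivity.

If $b\geq\delta$, then $\Phi(-b)\leq(\theta-b)^\alpha+\delta^\alpha$. If $b<\delta$, then
$$\Phi(-b)=\big(1-\tfrac b\delta\big)\theta^\alpha+\tfrac b\delta|\theta-\delta|^\alpha,\qquad|\theta-\delta|^\alpha\leq(\theta-b)^\alpha+\delta^\alpha.$$
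In both cases $\theta^\alpha-\Phi(-b)$ is at least the integrand in the statement. Using \eqref{Phi} twice,
$$\MM(P)-\df(P)\leq\E[\MM(P+C')]\leq\int\Phi(-b)+\MM(S)+\delta^{\alpha-1}\Mass(Z),$$
and the lemma follows.
\end{proof}

The rest of this section is needed only for case (ii).

\subsection{Measures reachable from a point}
For a finite positive measure $\nu$ on $X$ put
$$\mathcal D(\nu):=\sum_{Q\text{ dyadic},\ \ell(Q)\leq1}\ell(Q)\,\nu(Q)^\alpha .$$
This is essentially the cost of the dyadic construction of \cite{Xia}. The next lemma shows that it is finite for measures which can be reached from a point.

\begin{lemma}\label{dyadic}
Let $\pi$ be a good decomposition of a path $S$ with finite cost. Let $\pi'\leq\pi$ be concentrated on curves through a point $y$. If $\nu$ is the law of $\gamma_\infty$, or of $\gamma_0$, under $\pi'$, then $\mathcal D(\nu)<\infty$.
\end{lemma}

\begin{proof}
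We treat $\gamma_\infty$. Put $F_x(z):=\nu(\overline{B_{|z-x|}(x)})$, so that $\nu(\{F_x\leq t\})\leq t$ for all $x$ and $t$. Consequently, every $\nu'\leq\nu$ of mass at most $\theta$ satisfies
$$\int F_x^{\alpha-1}\,d\nu'\leq\int_0^\theta t^{\alpha-1}dt=\theta^\alpha/\alpha .$$
Apply this to the final points of the curves through $x$, and integrate in $x$. By Fubini's theorem,
$$\int\!\!\int_\gamma F_x(\gamma_\infty)^{\alpha-1}\,d\Haus^1(x)\,d\pi'(\gamma)\leq\MM(S)/\alpha .$$

Let $z=\gamma_\infty$. For each $r\leq|z-y|$, the curve $\gamma$ contains a point $x$ at distance $r$ from $z$, and $F_x(z)\leq\nu(\overline{B_{2r}(z)})$. For $r>|z-y|$ we have instead $F_y(z)\leq\nu(\overline{B_{2r}(z)})$. Hence
\begin{equation}\label{wolff}
\int_0^1\!\!\int\nu(\overline{B_{2r}(z)})^{\alpha-1}\,d\nu(z)\,dr\leq\frac{\MM(S)+\nu(X)^\alpha}\alpha .
\end{equation}

For the dyadic cubes of a fixed side $s$, H\"older's inequality and $\sum\nu(3Q)^\alpha\leq3^d\sum\nu(Q)^\alpha$ give
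$$\sum_Q\nu(Q)^\alpha\leq\Big(\sum_Q\nu(Q)\nu(3Q)^{\alpha-1}\Big)^\alpha\Big(3^d\sum_Q\nu(Q)^\alpha\Big)^{1-\alpha}.$$
So $\sum_Q\nu(Q)^\alpha\leq C\int\nu(\overline{B_{2r}(z)})^{\alpha-1}d\nu(z)$ for every $r\in[s/4,s/2]$. Integrate in $r$, sum over $s$ and use \eqref{wolff}.
\end{proof}

\subsection{Selecting curves with controlled cost}
Fix $\beta$ with $\max\{\alpha,1-\frac1d\}<\beta<1$. For $\Lambda>0$ put
$$H_\Lambda(t):=\min\{t^\alpha,\Lambda t^\beta\}.$$
This function is concave, and $2^\alpha H_\Lambda(t)\leq H_\Lambda(2t)\leq2^\beta H_\Lambda(t)$. A \emph{plan in $P$} is a finite weighted family $\pi$ of arcs with $\int[\gamma]\,d\pi\leq P$. Its total weight is $|\pi|$, and its multiplicity is that of $\int[\gamma]\,d\pi$.

\begin{lemma}\label{tree}
Let $P$ be a forest in $X$ with $\Mass(\partial P)\leq M$, and let $\kappa\in(0,1)$. Let $\pi$ be a plan in $P$ whose arcs all start at the same vertex, and let $\nu$ be the law of their final points. One can discard arcs of total weight at most $2\kappa M$ so that the multiplicity $a_2$ of the remaining plan satisfies
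$$\int H_\Lambda(a_2)\leq C\sum_{\ell(Q)\leq CR}\ell(Q)H_\Lambda(\nu(Q))+C\df(P)\qquad\text{for all }\Lambda>0,$$
where $C=C(d,\alpha,\beta,\kappa)$.
\end{lemma}

\begin{proof}
Root the tree at the common starting vertex, and define $V(e)$ and $c(e)\geq\theta(e)$ as in Lemma \ref{arcs}. Let $a$ be the multiplicity of $\pi$. It is non-increasing along each arc of $\pi$.

Discard the arcs which contain an edge with $a(e)<\kappa c(e)$. The edges of this kind closest to the root have disjoint sets $V(e)$, so the discarded weight is at most $\kappa M$. Let $\pi_1$ be the remaining plan and $a_1$ its multiplicity. Repeat the operation with $\pi_1$ to obtain $a_2$. Then $\kappa\theta\leq a\leq\theta$ where $a_1>0$, and $a_1\geq\kappa a$ where $a_2>0$. Writing $H=H_\Lambda$ and $w_m:=H(m)/m$, we get
\begin{equation}\label{pathwise}
\int H(a_2)\leq\frac1\kappa\int a_1\frac{H(a)}a\leq\frac1\kappa\int\sum_mw_m\ell_m(\gamma)\,d\pi_1(\gamma),
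\end{equation}
where $\ell_m(\gamma)$ is the length of $\gamma\cap\{m<a\leq2m\}$.

An edge with $a\leq2m$ is followed by at most one edge with $a>m$. Hence each set $\{a_1>0,\ m<a\leq2m\}$ splits into maximal arcs $\sigma$ without common edges, and we put $m_\sigma:=m$. Each $\gamma$ uses at most one such arc for each $m$, and enters it through its first edge. Lemma \ref{packing} applies to the family of all these arcs, with $K=2/\kappa$.

Let $r_m(\gamma):=\sum_{m'\leq m}\ell_{m'}(\gamma)$. Since $w_{2m}\leq2^{\beta-1}w_m$, we have
$$\sum_mw_mr_m(\gamma)\leq C_1\sum_mw_m\ell_m(\gamma),\qquad C_1=C_1(\beta).$$
So the indices with $\ell_m<r_m/(2C_1)$ contribute at most half of $\sum_mw_m\ell_m(\gamma)$. For any other index with $\ell_m>0$, the final point of $\gamma$ is within distance $r_m\leq2C_1\ell_\sigma$ of the first vertex of the corresponding arc $\sigma$. It therefore lies in $\hat Q_\sigma:=(4C_1+1)Q_\sigma$. Thus the last integral in \eqref{pathwise} is at most
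$$2\sum_\sigma w_{m_\sigma}\ell_\sigma\min\{2m_\sigma,\nu(\hat Q_\sigma)\}.$$

The arcs in $\mathcal A_0$ contribute at most $C\df(P)$, because $H(m)\leq m^\alpha$. For those in $\mathcal A_1$ we use Lemma \ref{packing}(b) and the bound $\sum_mw_m\min\{2m,t\}\leq CH(t)$, which follows by summing two geometric series. Their contribution is at most $C\sum_{\ell(Q)\leq CR}\ell(Q)H(\nu(\hat Q))$. The subadditivity of $H$ allows us to replace $\hat Q$ with $Q$.
\end{proof}

The \emph{coupling} of a plan is the law of the pair $(\gamma_0,\gamma_\infty)$.

\begin{lemma}\label{select}
Let $(P_n)$ be an almost optimal sequence, and let $\pi_n$ be plans in $P_n$ whose couplings converge to a finite measure $\Pi$. Assume that $\Pi$ gives no mass to the diagonal and that its marginals $\nu^\pm$ satisfy $\mathcal D(\nu^\pm)<\infty$. Then for every $\kappa\in(0,1)$ there are plans $\pi_n'\leq\pi_n$, with multiplicities $b_n$, such that
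$$\limsup_n|\pi_n-\pi_n'|\leq\kappa,\qquad\sup_{\Lambda>0}\limsup_n\int H_\Lambda(b_n)<\infty .$$
\end{lemma}

\begin{proof}
Let $M\geq1$ bound $\Mass(\partial P_n)$ and $|\pi_n|$. Choose $r>0$ with $\Pi(\{|x-y|\leq r\})<\kappa/3$, and let $\eta\in(0,1)$.

As long as some vertex lies on unassigned arcs of $\pi_n$ of total weight greater than $\eta$, call that vertex a \emph{hub} and assign those arcs to it. This produces at most $q:=M/\eta$ hubs. The unassigned arcs have multiplicity at most $\min\{\theta_n,\eta\}$. By Proposition \ref{estimate}, those longer than $r$ have total weight at most $C\eta^{1/d}/r+o(1)$. Fix $\eta$ with $C\eta^{1/d}/r<\kappa/3$, and discard all unassigned arcs.

For each hub, apply Lemma \ref{tree} with parameter $\kappa/(12qM)$ to the parts of its arcs after the hub. Reversing orientations, do the same with the parts before the hub. Let $\pi_n'$ consist of the arcs for which both parts are kept. This discards a further weight of at most $\kappa/3$. If $\nu_n^\pm$ are the laws of the endpoints under $\pi_n$, then
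$$\int H_\Lambda(b_n)\leq Cq\sum_\pm\sum_{\ell(Q)\leq CR}\ell(Q)H_\Lambda(\nu_n^\pm(Q))+o(1).$$
By concavity, the cubes of side $s$ contribute at most $C\Lambda s^{1-d(1-\beta)}$, uniformly in $n$. This is summable over dyadic $s\leq CR$, so we can pass to the upper limit term by term. Since $\limsup_n\nu_n^\pm(Q)\leq\nu^\pm(3Q)$, the result is at most $C(1+\mathcal D(\nu^-)+\mathcal D(\nu^+))$, with $C$ independent of $\Lambda$.
\end{proof}

\subsection{Balanced matrices}
A summable non-negative matrix $(a_{ij})_{i,j\in\mathbb N}$ is \emph{balanced} if $\sum_ja_{ij}=\sum_ja_{ji}$ for every $i$.

\begin{lemma}\label{matrix}
Every balanced matrix is an increasing limit of balanced matrices with finitely many non-zero entries.
\end{lemma}

\begin{proof}
Enumerate the finite directed loops on $\mathbb N$, and subtract in turn the largest possible multiple of each. The remainder $(r_{ij})$ is balanced and contains no loop. Suppose that $r_{ij}>0$. No weight leaves the set of indices reachable from $j$, so by balance and summability no weight enters it. Hence this set contains $i$, which produces a loop. So the remainder is zero.
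\end{proof}

\section{Proof of Theorem \ref{main}}\label{s:proof}

\step{Step 1: compactness and reduction to forests.}
The masses $\Mass(\partial T_n)$ are bounded, and so are the masses $\Mass(T_n)$ by Theorem \ref{apriori}. Let $T_n\wto T$ along a subsequence. Then $\partial T=\mu^+-\mu^-$. By Lemma \ref{forest} and a diagonal choice, there is an almost optimal sequence $P_n\wto T$ with $\Mass(\partial P_n)\leq\Mass(\partial T_n)$. Let $\theta_n$ be the multiplicity of $P_n$.

By Propositions \ref{estimate} and \ref{conv}, $T$ is rectifiable, and its multiplicity $\theta$ satisfies $\int\min\{\theta,\delta\}\leq C\min\{\delta^{1/d},1\}$. Integrating against $\delta^{\beta-2}d\delta$ shows that $\Mass^\beta(T)<\infty$ for every $\beta\in(1-\frac1d,1)$. In particular (i) implies (iii).

If $W^\alpha(\partial T)=\infty$, there is nothing more to prove. Otherwise let $S$ be an optimal path with $\partial S=\partial T$. We must show that $\MM(T)\leq\MM(S)$.

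\step{Step 2: conclusion under (iii).}
The function $h_\delta(t):=\min\{1,t/\delta\}(t^\alpha-\delta^\alpha)$ is Lipschitz and vanishes at $0$. Lemma \ref{round} with $B=P=P_n$, followed by Proposition \ref{conv}, gives
\begin{equation}\label{hdelta}
\int h_\delta(\theta)\leq\MM(S)\qquad\text{for every }\delta>0.
\end{equation}
Put $p:=\frac{1-\alpha}2$. For $t>0$,
$$\int_0^\infty h_\delta(t)\,\delta^{p-1}d\delta=t^{\alpha+p}\Big(\frac1p-\frac1{\alpha+p}+\frac1{1-p}-\frac1{1-\alpha-p}\Big)=0,$$
and the integral of the absolute value is $Ct^{(1+\alpha)/2}$. The integrand is positive for $\delta<t$ and negative for $\delta>t$. Therefore
$$k_\e(t):=p\,\e^{-p}\int_0^\e h_\delta(t)\,\delta^{p-1}d\delta\geq0,\qquad\lim_{\e\to0}k_\e(t)=t^\alpha .$$
By (iii) we may apply Fubini's theorem to \eqref{hdelta}, and we obtain $\int k_\e(\theta)\leq\MM(S)$. Fatou's lemma gives $\MM(T)\leq\MM(S)$.

\smallskip
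From now on we assume (ii).

\step{Step 3: splitting the marginals.}
Let $\pi_S$ be a good decomposition of $S$. Choose points $y_1,y_2,\dots$ which maximize the measure of the set of curves passing through at least one of them. This set has full measure. Otherwise the remaining curves would have positive multiplicity at some point, which could be added to the list.

Write $\pi_S=\sum_i\pi_S^i$, with $\pi_S^i$ concentrated on curves through $y_i$. Let $\mu_i^-$ and $\mu_i^+$ be the laws of $\gamma_0$ and $\gamma_\infty$ under $\pi_S^i$. Then $\mu^\pm=\sum_i\mu_i^\pm$ and $\mu_i^-(X)=\mu_i^+(X)$. By Lemma \ref{dyadic}, $\mathcal D(\mu_i^\pm)<\infty$.

By (ii) we have $\limsup_n\Mass(\partial P_n)\leq\Mass(\partial T)$, and hence $\partial_\pm P_n\wto\mu^\pm$. Let $\pi_n$ be a plan which decomposes $P_n$ into arcs from $\partial_-P_n$ to $\partial_+P_n$. Along a subsequence its coupling converges to a measure $\Pi$ with marginals $\mu^-$ and $\mu^+$. Again by (ii), $\Pi$ gives no mass to the diagonal. Define
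$$\Pi_{ij}:=\frac{d\mu_i^-}{d\mu^-}(x)\,\frac{d\mu_j^+}{d\mu^+}(y)\,\Pi,\qquad a_{ij}:=\Pi_{ij}(X\times X).$$
The matrix $(a_{ij})$ is balanced, because $\sum_ja_{ij}=\mu_i^-(X)$ and $\sum_ja_{ji}=\mu_i^+(X)$.

\step{Step 4: selection of a large part of $P_n$.}
Fix $\kappa\in(0,1)$. By Lemma \ref{matrix} there is a finitely supported balanced matrix $a'\leq a$ with $\sum(a_{ij}-a_{ij}')\leq\kappa$. Consider the finitely many pairs with $a_{ij}'>0$. Approximate the densities $d\Pi_{ij}/d\Pi$ in $L^1(\Pi)$ by non-negative continuous functions with sum at most $1$. A diagonal argument then gives plans $\pi_{n,ij}$ with $\sum\pi_{n,ij}\leq\pi_n$, whose couplings converge to $\Pi_{ij}$.

Apply Lemma \ref{select} to each of these sequences, losing a weight of at most $\kappa a_{ij}$. Pass to a subsequence and multiply by suitable constants in $[0,1]$. We obtain plans $\pi_{n,ij}'\leq\pi_{n,ij}$ whose couplings converge to measures $\Pi_{ij}'\leq\Pi_{ij}$ of mass exactly $(1-\kappa)a_{ij}'$.

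Let $B_n\leq P_n$ be the current associated to $\sum\pi_{n,ij}'$, and let $b_n$ be its multiplicity. With $\kappa':=\kappa(2+\mu^+(X))$, we have
\begin{equation}\label{bn}
\theta_n-b_n\leq\kappa'\ \text{ for large }n,\qquad\sup_{\Lambda>0}\limsup_n\int H_\Lambda(b_n)<\infty .
\end{equation}

\step{Step 5: a competitor for the selected part.}
Let $\nu_i^-\leq\mu_i^-$ be the first marginal of $\sum_j\Pi_{ij}'$, and let $\nu_i^+\leq\mu_i^+$ be the second marginal of $\sum_j\Pi_{ji}'$. These two measures have the same mass, since $a'$ is balanced.

Cut each curve of $\pi_S^i$ at $y_i$. Weight its first part by $\frac{d\nu_i^-}{d\mu_i^-}(\gamma_0)$ and its second part by $\frac{d\nu_i^+}{d\mu_i^+}(\gamma_\infty)$. Integrating and summing over $i$, we obtain a path $S'$ with multiplicity at most $\theta_S$. The boundary terms at the points $y_i$ cancel, so
$$\MM(S')\leq\MM(S),\qquad\partial B_n\wto\sum_i(\nu_i^+-\nu_i^-)=\partial S'.$$

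\step{Step 6: conclusion under (ii).}
Let $0<\delta\leq\kappa'$. By \eqref{bn}, for large $n$ we have $b_n\geq\delta$ wherever $\theta_n\geq2\kappa'$. Lemma \ref{round}, applied to $B_n\leq P_n$ and $S'$, therefore gives
$$\int\big(\theta_n^\alpha-(2\kappa')^\alpha\big)_+\leq\MM(S)+\delta^{\alpha-1}\int\min\{b_n,\delta\}+o(1).$$
By Proposition \ref{conv},
\begin{equation}\label{last}
\int\big(\theta^\alpha-(2\kappa')^\alpha\big)_+\leq\MM(S)+\omega(\delta),
\end{equation}
where $\omega(\delta):=\liminf_n\delta^{\alpha-1}\int\min\{b_n,\delta\}$.

For $\delta_0>0$, $t\geq0$ and $\Lambda=\delta_0^{\alpha-\beta}$ we have
$$\int_{\delta_0}^\infty\delta^{\alpha-2}\min\{t,\delta\}\,d\delta\leq C\min\{t^\alpha,\delta_0^{\alpha-1}t\}\leq CH_\Lambda(t).$$
Fatou's lemma and \eqref{bn} show that $\int_0^\infty\omega(\delta)\,\frac{d\delta}\delta<\infty$. Hence $\liminf_{\delta\to0}\omega(\delta)=0$, and the last term in \eqref{last} can be dropped. Letting $\kappa\to0$ gives $\MM(T)\leq\MM(S)$. \qed

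\section{Proof of Theorem \ref{counter}}\label{s:counter}

We prove optimality by a calibration with one function for each terminal. This method was introduced for the Gilbert--Steiner problem by Marchese and Massaccesi \cite{MM}; see also \cite{BO}. Optimal branching points of large degree for $\alpha\geq\frac12$ were found in \cite{Ch}. The main task here is to confine the calibration to a neighbourhood of a tree, uniformly in its depth and in a fixed dimension.

The notation of this section is independent of the previous ones. Fix $\alpha\in(\frac12,1)$ and two smooth functions:
\begin{itemize}
\item $b:[0,\infty)\to[0,1]$, non-decreasing, with $b(0)=0$, $b'(0)>0$ and $b=1$ on $[10^{-4},\infty)$;
\item $g:\R\to[0,\infty)$, convex, vanishing exactly on $[-0.1,1.1]$ and larger than $1$ outside $[-0.2,1.2]$.
\end{itemize}
Constants $C$ depend only on $\alpha,b,g$. The parameters are chosen in this order.
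\begin{enumerate}
\item A small $\kappa>0$, depending on $\alpha,b,g$.
\item A large integer $K$ and a smooth $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,2]$, $\chi=0$ on $[K/3-2,\infty)$ and $|r\chi'(r)|\leq\kappa/4$. We put $H:=100K^2$. Constants $C_K$ may also depend on these data.
\item A large even integer $N$. We put $c:=N^{\alpha-1}$ and $s:=\sqrt{1-c^2}$. We write $\e_N$ for quantities which tend to $0$ as $N\to\infty$.
\item A small $\eta>0$. The constants in $O(\eta)$ may depend on all previous choices, and $\eta$ is so small that each $O(\eta)$ is an $\e_N$.
\item A large even integer $D\geq20H$, and finally the dimension $d$.
\end{enumerate}
Derivatives are measured in operator norm, so no constant depends on $D$ or $d$.

\step{Step 1: construction of the two trees.}
Let $\eta_j:=\eta$ if $j$ is a positive multiple of $3H$, and $\eta_j:=0$ otherwise. Put $\rho_0:=1$ and $\rho_j:=\rho_{j-1}(1-s^2\eta_j^2)^{1/2}$. These numbers decay geometrically, so we can choose $D$ with
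\begin{equation}\label{D}
\sum_{i\geq j+D/2}\rho_i\leq\rho_j\qquad\text{for all }j.
\end{equation}

The trees are indexed by the finite words $v$ in the letters $1,\dots,N$. We denote by $|v|$ the length of $v$, by $vk$ its children and by $\dist$ the graph distance. We write $w\preceq v$ if $w$ is an ancestor of $v$ or $w=v$. The letter $p$ always denotes the parent of $v$. Put $\theta_v:=N^{-|v|}$ and $\rho_v:=\rho_{|v|}$.

Start from a unit vector $u_\emptyset$ and a vector $z_\emptyset\perp u_\emptyset$ of length $K$. Visit the words in order of increasing length. At $v$, choose an $N$-dimensional subspace $E_v$ orthogonal to the following objects, for all $w$ with $\dist(v,w)\leq D$: the vectors $u_w,z_w$ if $|w|\leq|v|$, and the space $E_w$ if it has already been chosen. This is possible when $d$ is large in terms of $N$ and $D$.

In $E_v$ take unit vectors $\tilde e_{v1},\dots,\tilde e_{vN}$ forming a regular simplex centred at $0$. With $j=|v|+1$, define
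\begin{gather*}
e_{vk}:=\sqrt{1-\eta_j^2}\,\tilde e_{vk}+(-1)^k\eta_j\frac{z_v}{|z_v|},\qquad u_{vk}:=cu_v+se_{vk},\\
z_{vk}:=z_v-\langle z_v,u_{vk}\rangle u_{vk}.
\end{gather*}
By induction, $u_v$ and $e_{vk}$ are orthogonal unit vectors, $z_v\perp u_v$, and
$$\sum_ke_{vk}=0,\qquad|z_v|=K\rho_v,\qquad\langle z_v,u_{vk}\rangle=(-1)^ks\eta_jK\rho_v .$$
We also put $e_\emptyset:=u_\emptyset$.

In each tree, the edge $v$ goes from $o_v^\pm$ to $x_v^\pm$, and $o_{vk}^\pm:=x_v^\pm$. We define
$$o_\emptyset^+:=0,\qquad x_v^+:=o_v^++\rho_vu_v,\qquad o_\emptyset^-:=z_\emptyset,\qquad x_v^-:=x_v^++z_v .$$
Since $z_{vk}-z_v$ is parallel to $u_{vk}$, the edge $v$ has direction $u_v$ in both trees. Its length is $\ell_v^\pm=\rho_v(1+O(\eta))$.

In the first $D/2$ generations below any word $a$, the spaces $E_w$ are orthogonal to each other and to $u_a,z_a$. Hence, for distinct words with $\dist(v,w)\leq6H$, we have $\rho_v/\rho_w=1+O(\eta)$ and
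\begin{equation}\label{local}
\begin{gathered}
\langle e_v,e_w\rangle=\begin{cases}-\frac1{N-1}+O(\eta)&\text{for siblings},\\ O(\eta)&\text{otherwise},\end{cases}\\
\langle e_w,u_v\rangle=O(\eta)\ \text{ if }|v|<|w|,\qquad\langle z_v,u_w\rangle=O(\eta)\rho_v .
\end{gathered}
\end{equation}
As $|u_v-e_v|\leq2c$, the directions of nearby edges are orthonormal up to $\e_N$.

\step{Step 2: separation.}
Let $B_v^\pm$ be the open ball with centre $x_v^\pm$ and radius $K\rho_v/3$. We claim that
\begin{equation}\label{sep}
B_v^-\cap B_w^+=\emptyset\ \text{ for all }v,w,\qquad B_v^\pm\cap B_w^\pm=\emptyset\ \text{ if }\dist(v,w)>2H.
\end{equation}
If $\dist(v,w)\leq2H$, then by \eqref{local} the component of $x_v^--x_w^+$ along $z_v$ is $K\rho_v(1+O(\eta))$, which suffices.

Let now $\dist(v,w)>2H$, and let $a$ be the last common ancestor of $v$ and $w$. Since $|z_v|,|z_w|\leq K\rho_a$, it is enough to prove that $|x_v^+-x_w^+|\geq5K\rho_a$. We may assume that $|v|\geq|a|+H+1$. Replace $v$ and $w$ with their ancestors of length $|a|+D/2$ if they are longer than that. By \eqref{D} this moves each of the two points by at most $\rho_a$.

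There are at least $H-1$ words $y\preceq v$ with $|a|+2\leq|y|\leq|a|+H+1$ and $\eta_{|y|}=0$. The corresponding vectors $\tilde e_y$ are orthonormal. Fix one such $y$, and let $y=v_0,v_1,\dots$ be the words from $y$ to $v$. All other edges between $x_w^+$ and $x_v^+$ are orthogonal to $\tilde e_y$. Put
$$\xi_i:=\rho_{v_i}|\langle u_{v_i},\tilde e_y\rangle|,\qquad\zeta_i:=|\langle z_{v_i},\tilde e_y\rangle|/K,\qquad\eta_i':=\eta_{|v_i|}.$$
Then $\xi_0=s\rho_y$ and $\zeta_0=0$, and the definitions give
$$\xi_i\leq c\,\xi_{i-1}+s\eta_i'\zeta_{i-1},\qquad\zeta_i\leq\big(1-(s\eta_i')^2\big)\zeta_{i-1}+cs\eta_i'\xi_{i-1}.$$
Summing the second inequality and using $\eta_i'\in\{0,\eta\}$, we get $\sum s\eta_i'\zeta_{i-1}\leq c\sum\xi_i$. The first inequality then gives $\sum_{i\geq1}\xi_i\leq2c\sum_{i\geq0}\xi_i$. Hence $\langle x_v^+-x_w^+,\tilde e_y\rangle\geq\frac34\rho_a$. The original points are therefore at distance at least $(\frac34\sqrt{H-1}-2)\rho_a\geq5K\rho_a$, which proves \eqref{sep}.

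\step{Step 3: the building blocks of the calibration.}
In Steps 3--5 we work with one of the two trees and omit the sign. Let $\Lambda_v$ be the line containing the edge $v$, and define
\begin{gather*}
Q_v(x):=\dist(x,\Lambda_v)^2,\qquad\tau_v(x):=\langle u_v,x-o_v\rangle,\\
q_v:=Q_v/\rho_v^2+g(\tau_v/\rho_v),\qquad U_v:=\{q_v\leq10^{-4}\}.
\end{gather*}
The set $U_v$ is a thin convex neighbourhood of the edge $v$. Two sets $U_v,U_w$ can meet only if their edges share an endpoint. For distant words this follows from \eqref{sep}. For nearby words, compare the components along an edge lying strictly between the two.

Next put $t_v(x):=s\langle e_v,x-o_v\rangle$ for $v\neq\emptyset$, and $t_\emptyset:=\tau_\emptyset$. Define
\begin{gather*}
\chi_v:=\chi\Big(\frac{|x-o_v|}{\rho_v}\Big),\qquad\beta_v:=1-b(q_v),\qquad\gamma_v:=b\Big(\frac{t_v^2}{s^2\rho_p^2}\Big),\\
L_v:=\sum_{w\preceq v}c^{|v|-|w|}t_w,\qquad M_v:=L_v-(1-\kappa)\sum_{w\preceq v}c^{|v|-|w|}\chi_wt_w,\\
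h_v:=\kappa t_v+cM_p\gamma_v,\qquad\psi_v:=\beta_vh_v,\qquad\phi_v:=(1-\kappa)\chi_vt_v+\psi_v .
\end{gather*}
Terms involving $p$ are absent for $v=\emptyset$. The function $L_v$ is affine, and by induction
\begin{equation}\label{L}
\nabla L_v=u_v,\qquad L_v(x_v)=\sum_{w\preceq v}c^{|v|-|w|}\ell_w .
\end{equation}
The function $\psi_v$ is supported in $U_v$, and $\phi_v$ in $B_v$. Siblings have the same $\chi_v$, so $\sum_k\chi_{vk}t_{vk}=0$.

On $U_v$ we have $|D^rM_p|\leq C_K\rho_v^{1-r}$ for $0\leq r\leq3$, because the weights $c^{|p|-|w|}$ decay geometrically. Also $\gamma_v/t_v$ is smooth. Hence $\phi_v=X_vt_v$, with $X_v$ supported in $B_v$ and
$$|X_v|\leq1+\e_N,\qquad|\nabla X_v|\leq\frac{C\kappa}{\rho_v+|x-o_v|},\qquad|D^rX_v|\leq C_K\rho_v^{-r}\quad(r\leq3).$$
The last bound also holds for $\psi_v/t_v$.

Fix a point $x$ and a generation $j\geq1$. The words $v$ of length $j$ with $x\in B_v$ are within distance $2H$ of each other. By \eqref{local}, the Gram matrix of their vectors $e_v$ has norm at most $1+\e_N$. Let $w$ minimize $|x-o_w|$ among them. Then $t_v(x)=s\langle e_v,x-o_w\rangle+O(\eta)\rho_j$, and so $\sum_vt_v(x)^2\leq2|x-o_w|^2+\rho_j^2$. The Leibniz rule now gives, for all real coefficients $(\lambda_v)_{|v|=j}$ and $r=1,2,3$,
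\begin{equation}\label{bessel}
\begin{gathered}
\Big|\sum_v\lambda_v\nabla\phi_v\Big|\leq(1+C\kappa)\|\lambda\|_{\ell^2},\\
\Big|\sum_v\lambda_vD^r\phi_v\Big|+\Big|\sum_v\lambda_vD^r\psi_v\Big|\leq C_K\rho_j^{1-r}\|\lambda\|_{\ell^2}.
\end{gathered}
\end{equation}
The same bounds are immediate for $j=0$.

\step{Step 4: the function associated to a branch.}
Fix a depth $n$, and from now on consider only words of length at most $n$. Define
$$F_v:=\sum_{w\preceq v}c^{|v|-|w|}\phi_w+\sum_{w\succ v}N^{-\alpha(|w|-|v|)}\phi_w .$$
The word $v$ has $N^h$ descendants $h$ generations below it, and $\alpha>\frac12$. So \eqref{bessel} gives $|\nabla F_v-\nabla\phi_v|\leq\e_N$. In particular $|\nabla F_v-X_ve_v|\leq C\kappa$, and by \eqref{sep} and \eqref{local}
\begin{equation}\label{orth}
|\langle\nabla F_v,\nabla F_w\rangle|\leq C\kappa\qquad\text{if }|v|=|w|,\ v\neq w.
\end{equation}

Put $\omega_v:=b(q_v)+b'(q_v)|g'(\tau_v/\rho_v)|$, so that $\omega_v=1$ outside $U_v$. We claim that $F_v=L_v$ on the edge $v$, and that
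\begin{equation}\label{room}
\begin{aligned}
|\nabla F_v|^2&\leq1-\kappa\omega_v/20&&\text{everywhere},\\
|\nabla F_v-u_v|^2+Q_v/\rho_v^2&\leq C\omega_v&&\text{in }U_v.
\end{aligned}
\end{equation}
Outside $U_v$ we have $|\nabla F_v|\leq(1-\kappa)(1+\kappa/4)+\e_N$, which is enough.

On $U_v$ we rescale so that $\rho_v=1$. There $\chi_v=\chi_p=\gamma_p=1$ and $g(\tau_p/\rho_p)=0$. Hence
$$M_v=cM_p+\kappa t_v,\qquad\psi_p=\big(1-b(Q_p/\rho_p^2)\big)M_p .$$
In the definition of $F_v$, the terms $\chi_wt_w$ with $w\succ v$ cancel among siblings. The only terms $\psi_w$ which survive on $U_v$ are $\psi_p$, $\psi_v$ and the $\psi_{vk}$. This gives
\begin{gather*}
F_v=L_v-b(q_v)h_v-R_v,\\
R_v:=cM_p\big(b(Q_p/\rho_p^2)-\gamma_v\big)-N^{-\alpha}\sum_k\psi_{vk},
\end{gather*}
where the last sum is absent if $|v|=n$.

The function $R_v$ and its gradient vanish on $\Lambda_v$. For the first term, this holds because $Q_p-t_v^2/s^2$ is the squared distance from the plane containing the edges $p$ and $v$. For the second, on $\Lambda_v$ we have $t_{vk}=0$ and $\nabla\psi_{vk}=\kappa s\beta_{vk}e_{vk}$, with $\beta_{vk}$ independent of $k$, while $\sum_ke_{vk}=0$. In particular $F_v=L_v$ on the edge $v$. By \eqref{bessel}, $|D^2R_v|+|D^3R_v|\leq\e_N$ on $U_v$. Taylor expansion about the nearest point of $\Lambda_v$ gives
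$$|\nabla R_v|\leq\e_N\sqrt{Q_v},\qquad|\partial_{u_v}R_v|\leq\e_NQ_v .$$

On $U_v$ we also have $Q_v\leq q_v\leq Cb(q_v)$, and $h_v-\kappa\tau_v$ has $C^1$ norm at most $\e_N$. Wherever $g'(\tau_v)\neq0$, it has the sign of $\tau_v$, and $|\tau_v|\geq0.1$. Therefore
\begin{gather*}
\partial_{u_v}\big(b(q_v)h_v\big)=b(q_v)\partial_{u_v}h_v+b'(q_v)g'(\tau_v)h_v\geq\kappa\omega_v/20,\\
\big|\nabla\big(b(q_v)h_v\big)\big|\leq C\kappa\sqrt{\omega_v}.
\end{gather*}
It follows that $|\nabla F_v|^2\leq1-(\kappa/10-C\kappa^2-\e_N)\omega_v$, and \eqref{room} is proved.

\step{Step 5: the calibration inequality.}
For each word $i$ of length $n$ put
$$f_i:=\sum_{v\preceq i}\theta_v^{\alpha-1}\phi_v=\theta_i^{\alpha-1}F_i .$$
We claim that, at every point and for all numbers $\sigma_i\in[0,1]$,
\begin{equation}\label{calib}
\Big|\sum_i\theta_i\sigma_i\nabla f_i\Big|\leq\Big(\sum_i\theta_i\sigma_i\Big)^\alpha .
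\end{equation}
We may assume that the $\sigma_i$ are not all zero. Let $\sigma_w$ be the average of $\sigma_i$ over $i\succeq w$. Let $j\leq n$ be the largest index for which $m:=\sum_{|w|=j}\sigma_w\leq\sqrt N$. Then $m\geq1/\sqrt N$ unless $j=n$. Multiplying \eqref{calib} by $N^{j\alpha}$, we have to show that
$$|G|\leq m^\alpha,\qquad\text{where }G:=\sum_wN^{-\alpha(|w|-j)}\sigma_w\nabla\phi_w .$$
Let $v$ maximize $\sigma_v$ among the words of length $j$. Put $A:=\sigma_v$, $B:=m-A$ and $\mu:=1-A+B$. The number $\mu$ measures how far $\sigma$ is from selecting exactly one branch. Let $\mu_0:=(1-\alpha)/3$.

\emph{The case $\mu\geq\mu_0$.} In generation $j+h$, the numbers $\sigma_w$ have $\ell^2$ norm at most $\min\{N^hm,\sqrt{N^hm}\}$. By \eqref{bessel}, this generation contributes to $|G|$ at most
$$CN^{(h+\frac12)(1-\alpha)}m^\alpha\ \text{ if }h<0,\qquad CN^{(h-\frac12)(\frac12-\alpha)}m^\alpha\ \text{ if }h>0.$$
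These contributions add up to $\e_Nm^\alpha$. For $h=0$,
$$\sum_{|w|=j}\sigma_w^2\leq Am=m^{2\alpha}A^{2-2\alpha}(A/m)^{2\alpha-1}\leq(1-\lambda_0)^2m^{2\alpha},$$
with $\lambda_0=\lambda_0(\alpha)>0$. Indeed, either $A\leq1-\mu_0/2$ or $A/m\leq(1+\mu_0/2)^{-1}$. Thus $|G|\leq\big((1+C\kappa)(1-\lambda_0)+\e_N\big)m^\alpha\leq m^\alpha$.

\emph{The case $\mu<\mu_0$.} For $|y|>j$, let $w(y)$ be the ancestor of $y$ of length $j$. Then $G=A\nabla F_v+Y+Z$, where
$$Y:=\sum_{|w|=j,\ w\neq v}\sigma_w\nabla F_w,\qquad Z:=\sum_{|y|>j}N^{-\alpha(|y|-j)}(\sigma_y-\sigma_{w(y)})\nabla\phi_y .$$
By \eqref{room} and \eqref{orth}, $|Y|\leq\mu$ and $|\langle\nabla F_v,Y\rangle|\leq C\kappa\mu$. Moreover
$$\sum_{|y|=j+h}(\sigma_y-\sigma_{w(y)})^2\leq N^h\sum_{|w|=j}\sigma_w(1-\sigma_w)\leq N^h\mu .$$
So \eqref{bessel} gives $|Z|+\rho_j|DZ|\leq\e_N\sqrt\mu$. We next show that
\begin{equation}\label{Z}
|\langle\nabla F_v,Z\rangle|\leq\e_N\big(\sqrt{\omega_v\mu}+\mu\big).
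\end{equation}
This is clear outside $U_v$. For $x\in U_v$, let $x'\in U_v$ be its projection on $\Lambda_v$. By \eqref{room} and the bounds on $Z$, it suffices to prove that $|\langle u_v,Z(x')\rangle|\leq\e_N\mu$.

Only the words $y$ with $\dist(v,y)\leq2H$ contribute at $x'$. For these words, with $|y|>j$, the function $\psi_y$ vanishes on $\Lambda_v\cap U_v$, and $\partial_{u_v}\psi_y(x')=0$. By \eqref{local}, both $\langle e_y,u_v\rangle$ and $t_y(x')/\rho_y$ are $O(\eta)$. Hence $\partial_{u_v}\phi_y(x')=O(\eta)$. Since $|\sigma_y-\sigma_{w(y)}|\leq N^{2H}\mu$, we get $\langle u_v,Z(x')\rangle=O(\eta)\mu$, which proves \eqref{Z}.

Expanding the square, and using $A\geq\frac12$ and Young's inequality,
\begin{align*}
|G|^2&\leq A^2\Big(1-\frac{\kappa\omega_v}{20}\Big)+C\kappa\mu+\e_N\big(\sqrt{\omega_v\mu}+\mu\big)+2\mu^2\\
&\leq A^2+(C\kappa+\e_N+2\mu)\mu .
\end{align*}
On the other hand, $m^{2\alpha}\geq1+2\alpha(m-1)$ by convexity, and so
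$$m^{2\alpha}-A^2\geq2\alpha B+(2-2\alpha)(1-A)-(1-A)^2\geq(2-2\alpha-\mu)\mu .$$
Since $3\mu\leq1-\alpha$ and $C\kappa+\e_N\leq1-\alpha$, this proves \eqref{calib}.

\step{Step 6: optimality of the truncated trees.}
Let $T_n^\pm$ consist of the edges $v$ with $|v|\leq n$ of the tree $\pm$, with multiplicities $\theta_v$. Put $\nu_n^\pm:=\sum_{|i|=n}\theta_i\delta_{x_i^\pm}$ and
$$T_n:=T_n^+-T_n^-,\qquad\mu_n^+:=\nu_n^++\delta_{o_\emptyset^-},\qquad\mu_n^-:=\nu_n^-+\delta_{o_\emptyset^+}.$$
Then $\partial T_n=\mu_n^+-\mu_n^-$, and both trees lie in a fixed ball. The functions $f_i^\pm$ are supported in $\Omega^\pm:=\bigcup_vB_v^\pm$, and $\Omega^+\cap\Omega^-=\emptyset$ by \eqref{sep}.

We check that $f_i^\pm(o_\emptyset^\pm)=0$. If $o_\emptyset\in B_v$, then $|v|\leq2H$. In these generations $\eta_j=0$, so $e_v$ is exactly orthogonal to the earlier edges, and $t_v(o_\emptyset)=0$. Hence every $\phi_v$ vanishes at $o_\emptyset$.

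By Step 4 and \eqref{L},
$$\sum_i\theta_if_i^\pm(x_i^\pm)=\sum_{|v|\leq n}\theta_v^\alpha\ell_v^\pm=\MM(T_n^\pm).$$

Let $S$ be an optimal path with $\partial S=\partial T_n$, with orientation $\tau_S$ and a good decomposition $\pi$. The curves ending at $x_i^+$ have total weight $\theta_i$. They start at $o_\emptyset^+$ or at a point of $\Omega^-$, and $f_i^+$ vanishes at all these points. Let $\theta_i\sigma_i(x)$ be the weight of those passing through $x$. Then $\sigma_i\in[0,1]$ and $\sum_i\theta_i\sigma_i\leq\theta_S$. Integrating $df_i^+$ along the curves and using \eqref{calib}, we get
$$\MM(T_n^+)=\int_{\Omega^+}\Big\langle\sum_i\theta_i\sigma_i\nabla f_i^+,\tau_S\Big\rangle\,d\Haus^1\leq\int_{\Omega^+}\theta_S^\alpha\,d\Haus^1 .$$
The same argument, applied to the curves starting at the points $x_i^-$, gives $\MM(T_n^-)\leq\int_{\Omega^-}\theta_S^\alpha\,d\Haus^1$. Adding the two inequalities, we obtain $\MM(T_n)\leq\MM(S)$. So $T_n\in\OTP(\mu_n^-,\mu_n^+)$.

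\step{Step 7: the limit.}
Since $\sum_j\rho_j<\infty$, the paths $T_n$ converge in mass to a current $T$, and $\nu_n^+$ converges to a measure $\nu$. Since $|x_i^--x_i^+|=K\rho_n\to0$, also $\nu_n^-\wto\nu$. Hence
$$\partial T=\delta_{o_\emptyset^-}-\delta_{o_\emptyset^+},$$
and a segment is a competitor of cost $K$. The edges of the two trees do not overlap, and $\rho_j\geq2^{-j}$. Therefore, for $N$ large,
$$\MM(T)\geq\sum_jN^{j(1-\alpha)}\rho_j=\infty .\eqno\qed$$

\end{document}
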